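\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[At most six constant principal curvatures]
{Real hypersurfaces with at most six\\ constant principal curvatures\\ in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real hypersurface in $\C P^n$ or $\C H^n$, $n\geq 3$, with at most six distinct constant principal curvatures is an open part of a homogeneous hypersurface. This includes the classification of all real hypersurfaces with constant principal curvatures in $\C P^3$ and $\C H^3$.
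\end{abstract}

\maketitle

\section{Introduction}

A central problem of submanifold geometry is to recognize orbits of groups of isometries from their pointwise invariants. For a hypersurface, the first invariants to look at are the principal curvatures, which are constant if the hypersurface is homogeneous. Cartan \cite{Ca38} showed that the converse holds in real hyperbolic spaces. In spheres it holds if the number $g$ of distinct principal curvatures is at most three, but it fails for $g=4$, see \cite{FKM81}.

This paper is concerned with the same question in the complex projective and hyperbolic spaces $\C P^n$ and $\C H^n$ (see \cite{NR97} and \cite{DDS21} for surveys). Here is what is known. The homogeneous real hypersurfaces were classified by Takagi \cite{Ta73} in $\C P^n$, where they satisfy $g\in\{2,3,5\}$, and by Berndt and Tamaru \cite{BT07} in $\C H^n$, where they satisfy $g\in\{2,3,4,5\}$ (see \cite{BD09}). Real hypersurfaces with $g\leq 3$ constant principal curvatures are open parts of homogeneous ones. This is due to Takagi \cite{Ta75} and Wang \cite{Wa83} in $\C P^n$, and to Montiel \cite{Mo85} and Berndt and D\'{\i}az-Ramos \cite{BD06,BD07} in $\C H^n$. In particular the problem is solved for $n=2$.

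For $g\geq 4$ the published classifications need a further hypothesis. Let $\xi$ be a unit normal field, $J$ the complex structure, and $h$ the number of principal curvature spaces onto which the Hopf vector field $J\xi$ has nonzero projection. Hopf hypersurfaces, that is, those with $h=1$, were treated by Kimura \cite{Ki86} and Berndt \cite{Be89}. The case $h=2$ was settled by D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD11}. The answer is also known if the hypersurface is in addition isoparametric, see \cite{Wa82,GTY15,DDS17}.

We recall the homogeneous examples which are not Hopf \cite{LR99,Be98,BB01}. Let $KAN$ be an Iwasawa decomposition of $SU(1,n)$, and write $\g n=\g v\oplus\g z$, where $\g z$ is the center of $\g n$ and $\g v\cong\C^{n-1}$. Let $\g w\subset\g v$ be a real subspace whose orthogonal complement has dimension $k$ and constant K\"ahler angle $\varphi\in(0,\pi/2]$. The subgroup of $AN$ with Lie algebra $\g a\oplus\g w\oplus\g z$ has a ruled minimal orbit $W^{2n-k}_\varphi$ through the fixed point of $K$. For $k=1$ it is denoted by $W^{2n-1}$.

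Our result needs no hypothesis on the Hopf vector field, and it covers every value of $g$ attained by a homogeneous hypersurface.

\begin{theorem}\label{main}
Let $M$ be a connected real hypersurface in $\C P^n$ or $\C H^n$, $n\geq 3$, with at most six distinct principal curvatures, all of them constant. Then $M$ is an open part of a homogeneous hypersurface. Thus $M$ is congruent to an open part of one of the following:
\begin{enumerate}
\item[(a)] a tube in $\C P^n$ around a totally geodesic $\C P^k$, $0\leq k\leq n-1$, around the complex quadric, or around the standard embedding of $\C P^1\times\C P^{k}$ $(n=2k+1)$, of $G_2(\C^5)$ $(n=9)$ or of $SO(10)/U(5)$ $(n=15)$;
\item[(b)] a horosphere in $\C H^n$, or a tube around a totally geodesic $\R H^n$ or $\C H^k$, $0\leq k\leq n-1$;
\item[(c)] the hypersurface $W^{2n-1}\subset\C H^n$ or one of its equidistant hypersurfaces;
\item[(d)] a tube around $W^{2n-k}_\varphi\subset\C H^n$, where $2\leq k\leq n-1$, and $k$ is even if $\varphi\neq\pi/2$.
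\end{enumerate}
\end{theorem}

This gives a characterization of homogeneity by the principal curvatures alone.

\begin{corollary}
A connected real hypersurface in $\C P^n$ or $\C H^n$, $n\geq2$, is an open part of a homogeneous hypersurface if and only if it has constant principal curvatures and $g\leq 5$.
\end{corollary}

Since $g\leq 2n-1$, the theorem also solves the problem completely for $n=3$.

\begin{corollary}
Every connected real hypersurface with constant principal curvatures in $\C P^3$ or $\C H^3$ is an open part of a homogeneous hypersurface.
\end{corollary}

We do not decide whether $g\geq 7$ can occur when $n\geq 4$.

The main difficulty is the case $n=3$, $g=5$. All principal curvatures are then simple, and the Codazzi equation yields neither algebraic restrictions nor a focal submanifold. Our method for this case is to form the complex algebraic variety generated by the jets of $M$ and to study it at infinity. After rescaling, its points at infinity give solutions of a much simpler system on flat $\C^5$. We prove that only finitely many such points are possible, which forces the variety to have dimension at most one. Then $M$ has cohomogeneity at most one, and Lie theory applies. The use of jets goes back to Cartan and Singer \cite{Si60}, and the rescaling is in the spirit of Brody \cite{Br78}.

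The paper is arranged as follows. Section \ref{prelim} contains the basic equations and the known results that we use. In Section \ref{focal} we treat multiple principal curvatures by means of focal submanifolds. Section \ref{jets} introduces the rescaling, and in Section \ref{flat} we analyze its limits. The proof of the theorem is completed in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

Let $\bar M$ be $\C P^n$ or $\C H^n$, $n\geq 3$, with holomorphic sectional curvature $4c$, $c=\pm1$. Let $M$ be a connected real hypersurface with constant principal curvatures, $\xi$ a local unit normal field and $S$ the shape operator. We put $U=-J\xi$ and denote by $\phi X$ the tangential part of $JX$. The structure equations are (see \cite{NR97})
\begin{gather}
(\nabla_XS)Y-(\nabla_YS)X=c\big(\ip XU\phi Y-\ip YU\phi X-2\ip{\phi X}YU\big),\label{codazzi}\\
\nabla_XU=\phi SX,\qquad(\nabla_X\phi)Y=\ip YUSX-\ip{SX}YU,\label{kaehler}\\
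\begin{aligned}
R_{XY}Z={}&\big(c\ip YZX-c\ip XZY+\ip{SY}ZSX-\ip{SX}ZSY\big)\\
&+c\big(\ip{\phi Y}Z\phi X-\ip{\phi X}Z\phi Y-2\ip{\phi X}Y\phi Z\big).
\end{aligned}\label{gauss}
\end{gather}
For short we call $M$ \emph{homogeneous} if it is an open part of a homogeneous hypersurface. As $M$ has constant mean curvature, it is real analytic, so it suffices to verify this on an open subset. We use the following results.

\begin{theorem}\label{known}
$M$ is homogeneous in each of the following cases:
\begin{enumerate}
\item[(i)] $h\leq2$ on an open subset of $M$ \cite{Ki86,Be89,DD11};
\item[(ii)] $c=-1$ and $g\leq 3$ \cite{Mo85,BD06};
\item[(iii)] $M$ is isoparametric, that is, its nearby parallel hypersurfaces have constant mean curvature (see \cite{Wa82,Ki86} or \cite[Theorem 1.2]{GTY15} for $c=1$, and \cite[Corollary 1.3]{DDS17} for $c=-1$).
\end{enumerate}
\end{theorem}

Denote by $T_\mu$ the principal curvature space of $\mu$ and by $U_\mu$ the projection of $U$ onto it. We call $\mu$ \emph{active} at a point if $U_\mu\neq0$ there. Put
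\begin{equation}\label{G}
p(z)=\det(z-S),\qquad G(z)=z-c\sum_\mu\frac{|U_\mu|^2}{z-\mu}.
\end{equation}
The finite poles of $G$ are simple, and they are the active principal curvatures.

As in \cite{Wa82,Xi00,DDS17}, we lift $M$ by the Hopf map. We write $\bar M$ as the quotient by $S^1$ of the quadric $\ip xx=c$ in $\C^{n+1}$, where the real scalar product has index $0$ if $c=1$ and index $2$ if $c=-1$. Let $\tilde M$ be the preimage of $M$ and $V=Jx$ the vertical field. We identify vectors with their horizontal lifts. The shape operator of $\tilde M$ is given by $\tilde SV=U$ and $\tilde SX=SX+c\ip XUV$. Hence
\begin{equation}\label{lift}
\det(z-\tilde S)=p(z)G(z),\qquad c\ip{(z-\tilde S)^{-1}V}V=1/G(z),
\end{equation}
and $\tr\tilde S$ and $\tr\tilde S^2$ are constant.

\begin{lemma}\label{Gconst}
If $G$ does not depend on the point in some open subset of $M$, then $M$ is homogeneous.
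\end{lemma}

\begin{proof}
The characteristic polynomial of $\tilde S$ is then constant. The shape operator of a parallel hypersurface of $\tilde M$ is a fixed M\"obius function of $\tilde S$, and so it has constant trace. These hypersurfaces are the preimages of the parallel hypersurfaces of $M$ and have the same mean curvature. Now apply Theorem \ref{known}(iii).
\end{proof}

\section{Focal submanifolds}\label{focal}

In this section we prove the following two propositions. The first one applies in particular if some nonzero principal curvature is multiple.

\begin{proposition}\label{nonzero}
Suppose that, at each point of an open subset of $M$, the principal curvature $\lambda\neq0$ has a principal curvature vector orthogonal to $U$. Then $M$ is homogeneous.
\end{proposition}

\begin{proposition}\label{zero}
If $g\leq 6$ and $0$ is the only multiple principal curvature, then $M$ is homogeneous.
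\end{proposition}

As in M\"unzner's work \cite{Mu80}, we exploit the fact that the shape operator of a focal submanifold is linear in the normal vector. We restrict to a connected open set on which the set of active principal curvatures is constant, and so is the rank of $\mu-\tilde S$ for every principal curvature $\mu$. By Theorem \ref{known}(i) we assume $h\geq3$.

Let $\lambda$ be a principal curvature of multiplicity $d$ such that $E=T_\lambda\cap U^\perp\neq0$, and put $\rho=\lambda^2+c$. The map $y=\xi+\lambda x\colon\tilde M\to\C^{n+1}$ has differential $\lambda-\tilde S$. Let $\cK$ be its kernel and $k=\dim\cK$. For horizontal $X$ we have
\begin{equation}\label{kernel}
V+X\in\cK\iff(\lambda-S)X=U\ \text{ and }\ \ip XU=c\lambda .
\end{equation}
Thus $\cK=E$ unless $G(\lambda)=0$, and in that case $k=d+1$.

Locally the image of $y$ is a submanifold. Its tangent space $T=\operatorname{im}(\lambda-\tilde S)$ may be degenerate, and its normal space in $\C^{n+1}$ is $\nu=\cK\oplus\R x\oplus\R\xi$. The fiber over $y$ is an open part of the quadric
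\[
\cQ=\{x\in\nu:\ip xx=c,\ \ip xy=c\lambda\}.
\]
Since $E\neq 0$, the complexification $\cQ_\C$ is irreducible, so the fiber is Zariski dense in it.

For $w\in\nu$ define a symmetric bilinear form on $T$ by $R_w(Y,Y')=\ip{D_Yw}{Y'}$, where $w$ is extended to a normal field and $D$ is the flat connection. It is linear in $w$, the form $R_y$ is the induced metric, and $R_x$ is nondegenerate with $R_x^{-1}R_y=(\lambda-\tilde S)|_T$. By $S^1$-invariance, $Jy=(\lambda-\tilde S)V$ lies in $T$ and $R_w(Jy,\cdot)=\ip{Jw}\cdot$. Fix a basis of $T$, let $a$ be the linear form $\ip{Jy}\cdot$ on $T$, and put
\[
q(w)=\det R_w,\qquad q_1(w)=(\adj R_w)(a,a).
\]
For $x$ in the fiber and $z=\lambda+s$ we then have
\begin{equation}\label{char}
p(z)G(z)=s^k\,q(y+sx)/q(x).
\end{equation}
We use this formula to define $G=G_x$ at all points $x\in\cQ_\C$ with $q(x)\neq0$.

\begin{lemma}\label{identity}
For all $x\in\cQ_\C$ and $s\in\C$ we have
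\begin{equation}\label{id}
c\,q_1(y+sx)=(\rho-\lambda s+s^2)\,q(y+sx)-s^{3-k}p(\lambda+s)\,q(x).
\end{equation}
At each real point $x\in\cQ$ with $q(x)\neq 0$, the function $G_x$ has the form \eqref{G}, with nonnegative numerators of sum one. In particular the coefficients of \eqref{char} are bounded on the set of these points.
\end{lemma}

\begin{proof}
Let $x$ be in the fiber and $L=\lambda-\tilde S$. Since $c\ip{LV}V=\lambda$ and $c\ip{L^2V}V=\rho$, we get from \eqref{lift}
\[
c\,\frac{q_1(y+sx)}{q(y+sx)}=c\ip{L^3(s+L)^{-1}V}V=\rho-\lambda s+s^2-\frac{s^3}{G(\lambda+s)}.
\]
With \eqref{char} this gives \eqref{id} on the fiber, and hence on $\cQ_\C$. Near any real $x\in\cQ$ with $q(x)\neq0$, the quadrics over the nearby points $y$ sweep out an $S^1$-invariant hypersurface with unit normal $y-\lambda x$. The same calculation applies to it, and \eqref{id} shows that its projection to $\bar M$ has characteristic polynomial $p$.
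\end{proof}

\begin{lemma}\label{odd}
If $\lambda=0$, then $p$ is odd and the set of active principal curvatures is symmetric about $0$.
\end{lemma}

\begin{proof}
Replacing $(x,s)$ by $(-x,-s)$ in \eqref{id} shows that $p$ is odd. Then \eqref{char} gives $G_{-x}(z)=-G_x(-z)$. If $\mu$ is not active, the residue of $G_x$ at $\mu$ vanishes on $\cQ_\C$, and hence so does the residue at $-\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
\emph{Case 1: $\rho=0$.} Here $c=-1$, and we may take $\lambda=1$. If $T$ were degenerate, $\cK$ would contain a null vector $V+X$. Then $|X|=1$, and \eqref{kernel} would give $X=-U$ and $h=1$. Therefore $q(y)\neq0$. For a unit vector $e\in E$ the curve $x+te+t^2y/2$ lies in $\cQ$, and along it \eqref{char} tends to $(z-1)^{2n}$ as $t\to\infty$. So $(z-1)^{2n}/p(z)$ has the form \eqref{G}. Such a function has a zero between any two poles. Hence $g\leq3$, and Theorem \ref{known}(ii) applies.

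\medskip
\emph{Case 2: $\rho\neq0$.} Put $\eta=\lambda/\rho$ and $\delta=\lambda\eta$. Then $\cQ$ consists of the points $x=\eta y+w$ with $w\in\nu\cap y^\perp$ and $\ip ww=1/\rho$. We substitute
\[
z=\lambda+\frac{t}{\eta(1-t)},\qquad \hat p(t)=\big(\eta(1-t)\big)^{2n-1}p(z),\qquad Q(t)=q(\eta y+tw).
\]
Then $\hat p$ is a polynomial with $\hat p(1)=1$, and \eqref{id} becomes
\[
c\,\eta^3(1-t)^3q_1(\eta y+tw)=\big(\delta(1-t)(1-2t)+t^2\big)Q(t)-Q(1)\,t^{3-k}\hat p(t).
\]
We write down the same equation for $(-w,-t)$ and eliminate $q_1$. With $m(t)=(1+t)^3\hat p(t)$ and $\chi(t)=3-2\delta+(2\delta+1)t^2$, the result is
\begin{equation}\label{elim}
2\chi(t)\,t^kQ(t)=Q(1)m(t)+(-1)^kQ(-1)m(-t).
\end{equation}
By \eqref{char} this means $G=G_0\,(1+r\Theta)$, where
\[
G_0=\frac{(1+t)^3}{2\eta(1-t)\chi(t)},\qquad \Theta=\frac{m(-t)}{m(t)},\qquad r=(-1)^k\frac{Q(-1)}{Q(1)}.
\]
Only $r$ depends on the point. If it takes no values other than $\pm1$, Lemma \ref{Gconst} applies. So suppose that $r\neq\pm1$ at some point $x$. Since $w\mapsto-w$ inverts $r$, the function $r$ is not constant on the fiber through $x$.

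The values of $\Theta$ at $t=0$ and $t=\infty$ are $\pm1$, and $G$ has no double pole. Hence $\chi$ has two distinct zeros $\pm t_1$, which differ from $\pm1$ as $\chi(1)=4$. Moreover $G(\lambda)\neq0,\infty$. So $\lambda$ is not active, $k=d$, $\cK=E$ and $q(y)\neq0$. The argument up to this point applies to every nonzero multiple principal curvature. We may therefore assume that all nonzero active principal curvatures are simple.

Let $z_\pm$ and $z_0=(\lambda^2-c)/(2\lambda)$ correspond to $t=\pm t_1$ and $t=-1$. Then
\[
G_0=\frac{(z-z_0)^3}{(z-z_+)(z-z_-)},\qquad (z_+-z_0)(z_--z_0)=\frac1{4\eta^2}.
\]
The function $\Theta$ is finite at $\pm t_1$, with values $\theta^{\pm1}$, say. As $r$ is not constant, $z_\pm$ are active principal curvatures, and in particular they are real. If $c=1$, then $0<\delta<1$ and $\chi$ has no real zeros. So $c=-1$ and $z_0\neq0$. The residues of $G_0$ at $z_\pm$ have opposite signs and those of $G$ are positive, so $\theta\neq\pm1$. From $G=z+O(z^{-1})$ and $G_0\Theta=O(z^{-2})$ we get $z_++z_-=3z_0\neq0$. We choose the labels so that $z_+\neq0$; then $z_+$ is simple.

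There is also a simple active principal curvature $\mu\neq z_\pm$. If $0$ is multiple, we can take $\mu=-z_+$ by Lemma \ref{odd}, and otherwise this follows from $h\geq3$. The residues of $G$ at $\mu$ and $z_+$ are nonzero constant multiples of $r$ and $1+r\theta$.

Now consider the conic in $\cQ_\C$ on which $w$ ranges over the plane spanned by its initial value and a vector in $E$. It is isomorphic to $\C^*$. The coefficient of $t^k$ in \eqref{elim} shows that $Q(1)+Q(-1)$ is a nonzero constant on it. So $f=Q(1)/(Q(1)+Q(-1))$ is a nonconstant Laurent polynomial with
\[
f(-w)=1-f(w),\qquad r=(-1)^k(1-f)/f.
\]
Where $f\neq0$, the compression of $\lambda-R_x^{-1}R_y$ to the orthogonal complement of $Jx$ in $T\otimes\C$ is a holomorphic family of self-adjoint operators. It extends $S|_{E^\perp}$, so its spectrum is constant, and $-J(y-\lambda x)$ extends $U$. A simple eigenvalue has a local holomorphic unit eigenvector $v$, and the residue of $G$ at it is the square $\ip Uv^2$.

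Consequently all zeros of $r$ and of $1+r\theta$ are multiple. Thus $f$ takes the value $1$, by symmetry the value $0$, and a further value different from $0$, $1$ and $1/2$, only with multiplicity at least two. Let $l$ be the degree of $f$ as a rational function. Its limits at $0$ and $\infty$ are $\infty$ or $1/2$, so each of the three values is taken $l$ times on $\C^*$. This gives $df$ at least $3l/2$ zeros on $\C^*$, whereas it has at most $l$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Take $\lambda=0$. By Lemma \ref{odd}, $d$ is odd, $d\geq3$, and the other principal curvatures form one or two pairs $\pm\lambda_j$. Let $m\in\{2,4\}$ be their number. Put $\nu_0=\nu\cap y^\perp$ and $T_0=T\cap(Jy)^\perp$, so that $\dim\nu_0=k+1$ and $\dim T_0=m+d-k$. For $w\in\nu_0$ let $\gamma$, $A_w$ and $a_w$ be the restrictions of $R_y$, $R_w$ and $\ip{Jw}\cdot$ to $T_0$, and write $|w|^2=\ip ww$. In a basis adapted to $T=\R Jy\oplus T_0$ we have $q_1(y+w)=\det(\gamma+A_w)$ and
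\[
q(y+w)=\det(\gamma+A_w)-\adj(\gamma+A_w)(a_w,a_w),\qquad q(w)=-(\adj A_w)(a_w,a_w).
\]
With $w=sx$, equation \eqref{id} becomes
\begin{equation}\label{id0}
|w|^2\det(\gamma+A_w)-(1+|w|^2)\adj(\gamma+A_w)(a_w,a_w)=f(w)\prod_j\Big(1-\frac{c|w|^2}{\lambda_j^2}\Big).
\end{equation}
Here $f$ is a nonzero constant multiple of $q(w)/|w|^{m-2}$. It is homogeneous of degree $3+d-k$, and it is a polynomial because it is the lowest part of the left-hand side.

If $G(0)\neq0$, then $Jx\perp\nu$ for all $x$ in the fiber, so $J\nu_0\subset T_0$. Differentiating $\ip{Jw}{w'}=0$ gives $A_w(Jw',\cdot)=A_{w'}(Jw,\cdot)$. Thus $A_w(Jw',Jw'')$ is totally symmetric. Its cubic form $\varrho(w)=A_w(Jw,Jw)$ is, up to a nonzero factor, the cubic part of \eqref{id0}.

\medskip
\emph{Case 1: $G(0)=\infty$, so $k=d-1$.} Then $f$ is quartic, so $\varrho=0$ and $R_w$ vanishes on $J\nu_0\times J\nu_0$. As $q\neq0$, we get $2d\leq\dim T=m+2$, so $d=3$ and $m=4$. Let $n_1,n_2$ be an orthonormal basis of the positive definite plane $T_0\cap(J\nu_0)^\perp$, and let $B_j(w,w')=A_w(Jw',n_j)$. Up to a constant, $q(w)$ is the square of the determinant of the three linear forms $\ip w\cdot$, $B_1(w,\cdot)$, $B_2(w,\cdot)$. The irreducible polynomial $|w|^2$ divides this square, and hence it divides $f$. Modulo $|w|^2$, \eqref{id0} shows that $f$ is a nonzero multiple of $B_1(w,w)^2+B_2(w,w)^2$. So $|w|^2$ divides $(B_1\pm iB_2)(w,w)$, and both $B_j$ are multiples of the metric. Then $q=0$ on $\nu_0$, which is false.

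\medskip
\emph{Case 2: $G(0)\neq0,\infty$, so $k=d$.} Then $d=3$, $m=4$, and $J$ identifies $\nu_0$ with $T_0$. If $c=1$, the odd function $q$ has a zero on the sphere $\cQ$. This contradicts the boundedness of $q(y)/q(x)$.

Let $c=-1$, and let $w$ be a real null vector with $\varrho(w)\neq0$. The quadratic form
\[
A^\sharp(X)=A_w(X,X)-A_w(w,X)^2/\varrho(w)
\]
is well defined on the Euclidean plane $w^\perp/\R w$. The left-hand side of \eqref{id0} at $sw$ is a nonzero multiple of $s^2\det\big((\gamma+sA_w)|_{w^\perp}\big)$, hence of $s^3\det(1+sA^\sharp)$. So $A^\sharp$ is nilpotent, and therefore zero.

By continuation to complex vectors, the restriction of $\varrho$ to any line of the quadric surface $|w|^2=0$ has vanishing Hessian, so it is a cube. A curve of bidegree $(3,3)$ which meets the general line of each ruling in a single point is three times a plane section. Hence $\varrho=\ell^3+3|w|^2\ell'$ with linear forms $\ell,\ell'$. For each $w$ there is $X\neq0$ with $\ip wX=\ell(X)=\ell'(X)=0$, and it satisfies $A_w(X,\cdot)=\ell'(w)\ip X\cdot$ and $a_w(X)=0$. So $1+\ell'$ divides the left-hand side of \eqref{id0}, which forces $\ell'=0$. Then $A_w$ has rank at most one and $q=0$ on $\nu_0$, which is false.

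\medskip
\emph{Case 3: $G(0)=0$, so $k=d+1$.} The polynomial $q(y+sx)/q(x)$ is monic of degree $m$. Its next two coefficients are constant because $\tr\tilde S$ and $\tr\tilde S^2$ are. By Lemma \ref{Gconst} we may assume $m=4$, and it suffices to show that $\det\gamma$ and $\ell(x)$ vanish, where $\ell(w)=\tr((\adj\gamma)A_w)$.

The space $\cN=\{w\in\nu_0:a_w=0\}=\nu_0\cap J\nu_0$ is nonzero, since $\dim\nu_0\geq5$ and $\dim T_0=3$. The function $q(w)$ and the second term in \eqref{id0} vanish to second order along $\cN$. If $|w|^2$ does not vanish identically on $\cN$, then $f$ vanishes to second order along $\cN$ as well. The parts of degree two and three of \eqref{id0} show the same for $\det\gamma$ and $\ell$, so both are zero.

Otherwise $c=-1$ and $\cN$ is a null complex line. Choose $w_0\in\cN$ with $\ip{w_0}x=-1$. The curve $x_t=e^{-t}x+\sinh(t)w_0$ lies in $\cQ$, and
\[
f(x_t)=-\det\gamma-e^{-2t}(\adj\gamma)(a_x,a_x).
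\]
Suppose that $\det\gamma\neq0$. Then $T$ is positive definite, because $T\subset\cN^\perp$. As $t\to\infty$, the determinant of $R_{x_t}$ has a nonzero limit, and $R_{x_t}^{-1}$ is bounded by Lemma \ref{identity}. So $R_{x_t}$ is bounded. This gives $R_{w_0}=0$ and $R_{x_t}\to0$, a contradiction. Hence $\det\gamma=0$. Now Lemma \ref{identity} gives $\ell(x_t)=O(e^{-2t})$, and so $\ell(x)=0$.
\end{proof}

\section{Jets and rescaling}\label{jets}

In this section and the next, $n=3$ and $M$ has five distinct principal curvatures $\lambda_1<\dots<\lambda_5$. We shrink $M$ so that it carries an orthonormal frame with $Se_i=\lambda_ie_i$.

We embed the structure equations in a family with parameter $\varepsilon=(\varepsilon_0,\dots,\varepsilon_4)\in\C^5$. Write $b$ for $U$. Multiply the right-hand side of \eqref{codazzi} by $\varepsilon_0$, the two right-hand sides in \eqref{kaehler} by $\varepsilon_1$ and $\varepsilon_2$, and the two brackets in \eqref{gauss} by $\varepsilon_3$ and $\varepsilon_4$. A \emph{solution} is a holomorphic Riemannian $5$-manifold with an orthonormal frame $(e_i)$, a vector field $b$ and a skew-adjoint tensor $\phi$, such that these equations hold for the tensor $S$ defined by $Se_i=\lambda_ie_i$. Its \emph{jet} at a point is the list of the frame components of $b$, $\phi$, $\nabla S$, $\nabla^2S$ and $\nabla^3S$.

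\begin{lemma}\label{finite}
A germ of a solution is determined by $\varepsilon$ and its jet $j$ at the base point. The pairs $(j,\varepsilon)$ which occur form an affine algebraic set.
\end{lemma}

\begin{proof}
We have $\ip{(\nabla_XS)e_i}{e_k}=(\lambda_i-\lambda_k)\ip{\nabla_Xe_i}{e_k}$. So the connection coefficients are linear in $\nabla S$, and $\ip{(\nabla_XS)e_i}{e_i}=0$. Let us calculate modulo polynomials in $\varepsilon$, $b$, $\phi$ and lower derivatives of $S$. Differentiating the last identity shows that the components of $\nabla^lS$ whose last two indices agree vanish. The Codazzi and Ricci identities show that $\nabla^lS$ is totally symmetric. Each component of $\nabla^4S$ has six indices, two of which agree. Hence the derivatives $e_k(j)$ are universal polynomials in $(j,\varepsilon)$.

Introduce coordinates by following the fields $\sum x_ke_k$ for unit time from the base point. Along the rays, the jet and the coframe satisfy ordinary differential equations with polynomial coefficients. This proves uniqueness. These differential equations can be solved for arbitrary initial data $(j,\varepsilon)$, and the Taylor coefficients of the result are polynomials in the data. So the condition that the result be a solution with jet $j$ is algebraic.
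\end{proof}

The next lemma concerns pencils with property L in the sense of \cite{MT52}. It is the basic reason why our method works in dimension five.

\begin{lemma}\label{pencil}
Let $P$ and $B$ be complex symmetric $4\times4$ matrices. If $P+sB$ has four distinct eigenvalues which do not depend on $s$, then $B=0$.
\end{lemma}

\begin{proof}
We may assume $P=\operatorname{diag}(r_1,\dots,r_4)$. For $\{j,k,l,m\}=\{1,2,3,4\}$ put $\pi_j=B_{kl}B_{lm}B_{mk}$ and $\sigma_{jk}=\sigma_{lm}=B_{jk}B_{lm}$. The coefficients of $s,\dots,s^4$ in $\det(z-P-sB)$ give
\[
B_{jj}=0,\qquad\sum_{k\neq j}\frac{B_{jk}^2}{r_j-r_k}=0,\qquad\sum\pi_j=\sum r_j\pi_j=0,\qquad\det B=0,
\]
where $\det B=\sigma_{12}^2+\sigma_{13}^2+\sigma_{14}^2-2(\sigma_{12}\sigma_{13}+\sigma_{12}\sigma_{14}+\sigma_{13}\sigma_{14})$.

Suppose that $B\neq 0$ but some off-diagonal entry vanishes. Then two of the $\pi_j$ vanish, and hence all do. The graph of nonzero entries has no triangle and no vertex of degree one, so it is a $4$-cycle, say with $B_{12}=B_{34}=0$. The second equation shows that $(B_{13}^2,B_{23}^2,B_{24}^2,B_{14}^2)$ is a nonzero multiple of $(r_1-r_3,r_3-r_2,r_2-r_4,r_4-r_1)$. Thus $\sigma_{13}^2-\sigma_{14}^2$ is a nonzero multiple of $(r_1-r_2)(r_3-r_4)$. This contradicts $\det B=0$.

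Suppose now that no off-diagonal entry vanishes. Then $B_{jk}^2$ is proportional to $\sigma_{jk}/(\pi_j\pi_k)$, and $\pi_j=(\alpha r_j+\beta)/\prod_{k\neq j}(r_j-r_k)$ for some $\alpha,\beta$. Let $\hat r_j$ be the images of the $r_j$ under a M\"obius map with denominator $\alpha r+\beta$. The second equation says that the cyclic sum of $\sigma_{lm}/(\hat r_l-\hat r_m)$ over any triple vanishes. Hence $\sigma_{lm}=(\hat r_l-\hat r_m)(f_l-f_m)$ for some numbers $f_l$. Put
\[
2x_1=\hat r_1+\hat r_2-\hat r_3-\hat r_4,\quad 2x_2=\hat r_1-\hat r_2+\hat r_3-\hat r_4,\quad 2x_3=\hat r_1-\hat r_2-\hat r_3+\hat r_4,
\]
and define $y_1,y_2,y_3$ in the same way from the $f_l$. At most one $x_i$ vanishes, because the $\hat r_j$ are distinct. The relations $\sigma_{jk}=\sigma_{lm}$ and $\det B=0$ become $x_iy_j+x_jy_i=0$ for $i\neq j$ and $\sum_{i<j}x_iy_ix_jy_j=0$. They force $y_1=y_2=y_3=0$. So all $\sigma_{jk}$ vanish, a contradiction.
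\end{proof}

Suppose that the metric is flat and that the right-hand side of the Codazzi equation is parallel. Then $\nabla^2S$ is totally symmetric. Fix $i$, and write $e=e_i$, $\lambda=\lambda_i$, $H=e^\perp$ and $P=((\lambda-S)|_H)^{-1}$. Differentiating $Se=\lambda e$ gives
\begin{equation}\label{second}
\nabla_Xe=P(\nabla_XS)e,\qquad\ip{(\nabla^2_{XX}S)e}e=-2\ip{(\nabla_XS)e}{P(\nabla_XS)e}.
\end{equation}

\begin{lemma}\label{pure}
Every solution with $\varepsilon=0$ satisfies $\nabla S=0$.
\end{lemma}

\begin{proof}
Here $\nabla S$ is totally symmetric, so $\nabla_ee=0$. Along an integral line of $e$, \eqref{second} gives $S''=-2S'PS'$ on $H$, that is, $P''=0$. By Lemma \ref{pencil} we have $\nabla_eS=0$.
\end{proof}

Let $\cX$ be the complex Zariski closure of the set of jets of $M$. It is irreducible because $M$ is analytic, and by Lemma \ref{finite} it consists of jets of solutions with $\varepsilon=(1,\dots,1)$. The relations
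\begin{equation}\label{relations}
\ip bb=1,\qquad\phi b=0,\qquad\phi^2X=-X+\ip Xbb,\qquad b\wedge\phi=\pm{*\phi}
\end{equation}
hold on $M$ and hence on $\cX$. In the last one we view $b$ and $\phi$ as forms. Using Hermitian norms of the frame components, we attach to a jet the numbers
\[
\beta=\|b\|,\qquad\psi=\|\phi\|,\qquad L=\max\big(\beta\psi,\ \|\nabla S\|,\ \|\nabla^2S\|^{1/2},\ \|\nabla^3S\|^{1/3}\big).
\]
If $\beta\psi\neq0$, we \emph{rescale} the solution by multiplying the metric by $L^2$ and dividing the components of $b$ and $\phi$ by $\beta$ and $\psi$. The components of $\nabla^lS$ are then divided by $L^l$, and the parameters $\varepsilon_0,\dots,\varepsilon_4$ are multiplied by
\begin{equation}\label{scale}
\frac1\Lambda,\quad\frac1{\Lambda\beta^2},\quad\frac1{\Lambda\psi^2},\quad\frac1{(\Lambda\beta\psi)^2},\quad\frac1{(\Lambda\beta)^2},\qquad\text{where }\ \Lambda=\frac L{\beta\psi}\geq1.
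\end{equation}

\begin{lemma}\label{bound}
The function $\Lambda$ is bounded on $\cX$. It is also bounded on the jets of solutions with $\varepsilon=(1,0,0,0,0)$ and $\beta\psi\neq0$.
\end{lemma}

\begin{proof}
On $\cX$ we have $\beta,\psi\geq1$. In both cases, if $\Lambda\to\infty$ along a sequence, the rescaled parameters tend to $0$ and a subsequence of the rescaled jets converges. By Lemma \ref{finite} the limit is the jet of a solution with $\varepsilon=0$. One of its derivatives of $S$ has norm one, contrary to Lemma \ref{pure}.
\end{proof}

\section{Flat solutions}\label{flat}

Equip $\C^5$ with its standard complex bilinear form. A \emph{flat solution} consists of constant vectors $a,b$ and a holomorphic field $S$ of self-adjoint operators on a simply connected domain in $\C^5$, with eigenvalues $\lambda_1,\dots,\lambda_5$ and a chosen orthonormal eigenframe $(e_i)$. We require that $a$ and $b$ are linearly independent, that $\ip bb=\ip ab=0$, and that
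\begin{equation}\label{flatcodazzi}
(\nabla_XS)Y-(\nabla_YS)X=\omega(X,Y)b,\qquad\omega(X,Y)=\ip aX\ip bY-\ip aY\ip bX.
\end{equation}
Only the class of $a$ modulo $b$ matters. If $b\wedge\phi=0$, the right-hand side of \eqref{codazzi} equals $-3c\ip{\phi X}Yb$. So the flat solutions are the solutions with $\varepsilon=(1,0,0,0,0)$ for which $b$ and $\phi$ are nonzero and $\ip bb$, $\phi b$ and $b\wedge\phi$ vanish.

The frame components of $b$ and $\omega$ at a point of a flat solution define a point $([b],[\omega])$ of $\C P^4\times\C P^9$. Let $\cF$ be the set of all points obtained in this way. It is constructible by Lemma \ref{finite} and closed by Lemma \ref{bound}, so it is a projective algebraic set. The aim of this section is the following result.

\begin{proposition}\label{Ffinite}
The set $\cF$ is finite.
\end{proposition}

Fix a flat solution. We write $b_j=\ip b{e_j}$, and denote by $vw^T$ the operator $X\mapsto\ip wXv$ and by $v\wedge w$ the operator $vw^T-wv^T$. Let $\g g$ be the Lie algebra of the infinitesimal similarities of $\C^5$ which preserve $S$. They preserve $[b]$ and $[\omega]$. If such a field has value $v$ at a point and linear part $L$, then $\nabla_vS=[L,S]$ at that point. The field is determined by $v$, because $S$ has simple eigenvalues and is not constant.

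\begin{lemma}\label{symmetry}
Suppose that along the line $x_0+sv$ the frame is $O(s)e_j(x_0)$, and that the frame components of $\omega\otimes b$ are $\tau(s)^{-1}$ times those at $x_0$. Then $\g g$ contains the field with value $v$ at $x_0$ and linear part $\tau'(0)+O'(0)$.
\end{lemma}

\begin{proof}
The jets with given components of $b$ and $\omega$ form a bounded affine algebraic set, which is therefore finite. The pullbacks of $S$ by the maps $x_0+x\mapsto x_0+sv+\tau(s)O(s)x$ give a curve in this set. It is constant, so these maps preserve $S$.
\end{proof}

We will produce further symmetries by differentiation. Suppose that, for each point $x$ of a submanifold, $\g g$ contains a field with value $v(x)$ at $x$ and linear part $L(x)$. Then for each tangent vector $X$ of the submanifold,
\begin{equation}\label{diff}
\g g\ \text{ contains the field with value }\ \nabla_Xv-LX\ \text{ and linear part }\ \nabla_XL.
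\end{equation}

Now fix $i$ and use the notation $e,\lambda,H,P$ from \eqref{second}. At a point where $b_i=0$ we put
\[
\kappa=\kappa_i=\ip ae,\qquad u=Pb,\qquad F=\ip ub,\qquad m=\ip uu,\qquad Y=\nabla_eS-\kappa bb^T.
\]
By \eqref{flatcodazzi} we have $(\nabla_XS)e=YX$ for $X\in H$, and the gradient of $b_i$ is $Yu$. Note that the null vector $b$ is never an eigenvector of $S$.

\begin{lemma}\label{decouple}
There is no point at which $b_i=0$, $db_i=0$, $\kappa\neq0$ and $\nabla S$ vanishes on $H\times H\times H$.
\end{lemma}

\begin{proof}
Let $j,k\neq i$ be distinct. At such a point, \eqref{second} for $e_j$ and $e_k$ and the symmetry of $\nabla^2S$ give $Y_{jk}^2/(\lambda_j-\lambda)=Y_{jk}^2/(\lambda_k-\lambda)$. So $Y$ is diagonal, with entries $-\kappa b_j^2$. Then $Yu=0$ implies $b=0$.
\end{proof}

The main step is to understand the zeros of $b_i$.

\begin{lemma}\label{zeros}
Suppose that $b_i=0$ at the point $x_0$.
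\begin{enumerate}
\item[(i)] If $\kappa F=0$ at $x_0$, then $b_i$ and $\kappa F$ vanish identically. If $\kappa=0$ at $x_0$, then moreover $e$ is constant and $\nabla_eS=0$.
\item[(ii)] If $\kappa F\neq0$ at $x_0$, then $m=0$ at $x_0$. If in addition at least three of the $b_j(x_0)$ are nonzero, then the Zariski closure of the image of the solution in $\cF$ contains a point with $b_i=\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The curvature line.} By \eqref{flatcodazzi}, $\nabla_ee$ is divisible by $b_i$, and so is $e(b_i)$. Hence the integral curve of $e$ through $x_0$ is the line $x_0+se$, and $b_i=0$ along it. On this line \eqref{second} gives $S''=-2YPY$, which is equivalent to
\begin{equation}\label{ode}
P''=2\kappa(uu^T)'-2\kappa^2Fuu^T.
\end{equation}
Put $R=(P^{-1}+\kappa s\,bb^T)^{-1}$ and $f=\ip{Rb}b$. Then $R'=RYR$, and
\begin{equation}\label{Rode}
P=R+\frac{\kappa s}{1-\kappa sf}(Rb)(Rb)^T,\qquad R''=-\frac{2\kappa s}{1-\kappa sf}(R'b)(R'b)^T.
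\end{equation}
Let $u_0$, $F_0$ and $n_0$ be the values of $u$, $F$ and $R'b=PYu$ at $x_0$. By \eqref{Rode}, $R'b$ remains a multiple of $n_0$. Thus $R=R_0+sR_1+r(s)n_0n_0^T$ with a scalar function $r$.

\medskip
\emph{Step 2: If $\kappa\neq0$, then $n_0=0$.} Suppose that both are nonzero. By Lemma \ref{pencil} the spectrum of $R_0+rn_0n_0^T$ depends on $r$. So the constancy of the spectrum of $P$ is a nontrivial algebraic relation between $s$ and $r$. Therefore $r$ and $F$ are algebraic functions of $s$.

Put $D=F'-\kappa F^2$, so that $D(0)=\ip{n_0}b$. From \eqref{ode} we get $D'=2\kappa FD$. If $D(0)\neq0$, it follows that $D$ is a constant multiple of $\exp(\kappa F^2/D)$. For algebraic functions this forces $D$ to be constant, so $F=0$ and then $D=0$. Hence $\ip{n_0}b=0$. Now \eqref{Rode} gives $R'b=n_0$, $f=F_0$ and $r''=-2\kappa s/(1-\kappa F_0s)$. As $r$ is algebraic, $F_0=0$.

So $P$ is polynomial in $s$, $F=0$ and $u=u_0+sn_0$. The trace of \eqref{ode} gives $\ip{u_0}{n_0}=\ip{n_0}{n_0}=0$. If $b$ and $n_0$ were independent, they would span a maximal isotropic subspace of $H$ containing $u_0$, and $b$ would be an eigenvector of $P(s)$ for some $s\in\C$. Therefore $n_0=\gamma b$ with $\gamma\neq0$, and
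\begin{equation}\label{Ppp}
P''=2\kappa\gamma(bu^T+ub^T).
\end{equation}
It follows that $\ip{P^lb}b$ is affine in $s$ for $l=0,\dots,3$, and hence so is each $b_j^2$. Since $b_j$ is locally holomorphic on all of $\C$, it is constant.

Define $\Omega\in\g{so}(H)$ by $e_j'=\Omega e_j$. Then $\Omega b=0$, $P'=[\Omega,P]$ and $\Omega u=\gamma b$. The map induced by $\Omega$ on the plane $(H\cap b^\perp)/\C b$ is skew-adjoint and singular, hence zero. So $\Omega=b\wedge v$ with $v\perp b$ and $\ip vu=\gamma$. On $b^\perp\times b^\perp$ we have $P'=-uv^T-vu^T$ and $P''=0$, so $\Omega$ is constant. Thus
\[
P''=[\Omega,[\Omega,P]]=-\ip vv(bu^T+ub^T)-2\gamma(bv^T+vb^T)+2\ip{Pv}vbb^T.
\]
Comparison with \eqref{Ppp} gives $v\equiv\theta u$ modulo $b$, where $\theta=-2\kappa/3$. In particular $m\neq0$. As $\Omega$ preserves $b$ and $\omega$, Lemma \ref{symmetry} shows that $\g g$ contains the field with value $e$ and linear part $b\wedge\theta u$.

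Near $x_0$ the set $\Sigma=\{b_i=0\}$ is a smooth hypersurface, and these conclusions hold at each of its points. Its normal is $(\lambda-S)b$. Choose a vector field $X$ tangent to $\Sigma$ with $\ip Xb=1$, and denote $\nabla_X$ by a dot. Let $v$ be $e$ or $u$, so that $(\lambda-S)v$ is constant on $\Sigma$. If $\g g$ contains a field with value $v$ and linear part $b\wedge w$, $w\perp b$, then \eqref{flatcodazzi} gives
\begin{equation}\label{dot}
\dot v\equiv(b\wedge w)X-\big(\ip w{(\lambda-S)X}+\ip av\big)u\pmod e.
\end{equation}
For $v=e$ this says $\dot e=(b\wedge\theta u)X+\theta u/2$. So $\dot e\equiv-\theta u/2$ modulo $b$. With $A=\ip au$ we obtain $\dot\theta=\theta A/3$ and $\ip{\dot u}e=\theta m/2$.

By \eqref{diff}, $\g g$ contains the field with value $u$ and linear part $b\wedge w$, where $w=2\dot u+\frac23Au$. Solving this equation together with \eqref{dot} for $v=u$, we find modulo $b$
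\[
w\equiv\sigma u+\theta me,\qquad\dot u\equiv-\tfrac7{15}Au+\tfrac12\theta me,\qquad\text{where }\sigma=-\tfrac4{15}A.
\]
For $Z=\theta^2m\neq0$ this gives
\begin{equation}\label{AZ}
\dot A=-\tfrac7{15}A^2-\tfrac34Z,\qquad\dot Z=-\tfrac4{15}AZ.
\end{equation}
We apply \eqref{diff} once more. The field with value $\dot u-(b\wedge w)X=-(\sigma+A)u+\frac32\theta me$ has linear part $b\wedge\dot w$. As a field is determined by its value, $\dot w\equiv-(\sigma+A)w+\frac32Zu$ modulo $b$. The coefficient of $u$ gives $\dot\sigma=\sigma^2+2Z$. By \eqref{AZ} this means $Z=\frac4{135}A^2$ on $\Sigma$. But then $A\neq0$ and $\dot Z=2Z\dot A/A=-\frac{44}{45}AZ$, which contradicts \eqref{AZ}.

\medskip
\emph{Step 3: Proof of (i).} With $\tau=1-\kappa F_0s$ we now have, in all cases,
\begin{equation}\label{Pline}
P=R_0+sR_1+\kappa s\tau^{-1}u_0u_0^T.
\end{equation}
If $\kappa F_0=0$, then $P$ is constant by Lemma \ref{pencil}. By Lemma \ref{symmetry} the constant field $v=e(x_0)$ satisfies $\nabla_vS=0$. Integrating \eqref{flatcodazzi} gives
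\[
(\lambda-S)v=\kappa(x_0)\ip b{x-x_0}\,b.
\]
If $\kappa(x_0)=0$, then $e=v$ everywhere. Otherwise the scalar product with $e$ shows $b_i=0$, and the one with $u$ then shows $F=0$.

\medskip
\emph{Step 4: Proof of (ii).} Here $u=u_0/\tau$. The traces of $P$ and $P^2$ have no pole at $\tau=0$. By \eqref{Pline} this gives $m=0$ and shows that the affine function $\ip{Pu_0}{u_0}$ is a multiple of $\tau$. So $\tau\ip{P^lb}b$ is constant for $l=0,\dots,3$, and $b_j=\tau^{-1/2}b_j(x_0)$.

Let $O(s)$ carry the frame at $x_0$ to the frame at $x_0+se$. Then $Ob=\tau^{1/2}b$ and $Ou_0=\tau^{-1/2}u_0$. So $O$ acts on the two null lines of the plane $\Pi=H\cap\{b,u_0\}^\perp$ by reciprocal factors. The $\Pi$-component of $Pu_0=\tau^{1/2}OP(0)u_0$ is affine in $s$, and it is nonzero because three of the $b_j$ are. Hence $\tau^{1/2}$ times one of the two factors is affine. It has no zero with $\tau\neq0$, since $O$ continues analytically there, so it equals $1$ or $\tau$. Thus the two factors are $\tau^{\pm1/2}$.

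Modulo $b$ we have $a\equiv\kappa e+a_\Pi$ with $a_\Pi\in\Pi$. If $a_\Pi\neq0$, the limit of $([O^{-1}b],[O^*\omega])$ for $\tau\to0$ or $\tau\to\infty$ is a point with $b_i=\kappa=0$, as required. The same applies at all nearby zeros of $b_i$. It remains to exclude the possibility that $a\equiv\kappa e$ modulo $b$ at all of them.

In that case put $\mu=\kappa F$ and $\Omega=O'(0)$. The eigenvalues of $\Omega$ on $H$ are $\pm\mu/2$, with $\Omega b=-\mu b/2$ and $\Omega u=\mu u/2$. By Lemma \ref{symmetry}, at each of these zeros $\g g$ contains a field $K$ with value $e$ and linear part $\Omega-\mu$. For $X\in H$ we have
\begin{equation}\label{adK}
\nabla_Xe-(\Omega-\mu)X=P(\mu-\Omega-\kappa bu^T)P^{-1}X,
\end{equation}
and the eigenvalues of this operator are $\mu/2$ and $3\mu/2$. For $X=e$ the left-hand side is $\mu e$. Applying \eqref{diff} along a smooth hypersurface contained in $\{b_i=0\}$, we get $\dim\g g\geq4$.

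We write fields as pairs $(v,L)$, with bracket $(Lv'-L'v,[L,L'])$. The skew part of the linear part of a field with value $X$ maps $e$ to $\nabla_Xe$. So by \eqref{adK} the eigenvalues of $\ad K$ on $\g g/\C K$ belong to $\{-\mu/2,-3\mu/2\}$. Hence $\g g'=[K,\g g]$ has dimension at least three, and $\ad K$ has only these eigenvalues on it. The linear parts in $\g g'$ are skew-adjoint. The linear form $(v,L)\mapsto\ip ve$ on $\g g'$ is multiplied by $-\mu$ under $\ad K$, so it vanishes. The eigenvalues of $\ad\Omega$ on $\g{so}(H)$ are $0,\pm\mu$, so the linear parts lie in $e\wedge H$.

Therefore $\nabla_vS=[L,S]$ vanishes on $H\times H$ for all $v$ in a hyperplane of $H$. Since $\omega|_H=0$, the restriction of $\nabla S$ to $H$ is totally symmetric, and so it is the cube of a linear form. It vanishes at $(e_j,e_j,e_j)$ for all $j$, so it is zero. As $db_i=0$ by Step 2, this contradicts Lemma \ref{decouple}.
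\end{proof}

For the rest of this section we put $u(z)=(z-S)^{-1}b$ and $F(z)=\ip{u(z)}b$, and a prime denotes $d/dz$. The quantities $F$ and $m$ above are $F(\lambda_i)$ and $-F'(\lambda_i)$. The \emph{support} of $b$ is the set of indices $j$ with $b_j\neq0$. We call four numbers \emph{balanced} if they split into two pairs with equal sums.

\begin{lemma}\label{constant}
Suppose that $[b]=[b_1:\dots:b_5]$ is constant, and that $\kappa_i\not\equiv0$ for at most one index $i$ outside the support. Let $N$ be the size of the support and $H_0$ the span of the corresponding $e_j$. Then $N\geq4$, and if $N=4$ the corresponding $\lambda_j$ are balanced. At each point the $H_0$-component of $a$ is nonzero modulo $b$, and up to a scalar its class is determined by $[b]$.
\end{lemma}

\begin{proof}
We have $dF(z)=F(z)\theta$ with a $1$-form $\theta$ independent of $z$. Fix a point. Let $p_0=\prod(z-\lambda_j)$, the product taken over the support, and write
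\[
F=q/p_0,\qquad A=\ip a{u(z)}=\alpha/p_0,\qquad\Theta=\theta(u(z))=\vartheta/p_0.
\]
The polynomial $q$ is prime to $p_0$. The degree $l$ of $q$ and the degree of $\alpha$ are at most $N-2$. Since $X(F)=\ip{(\nabla_XS)u}u$, equation \eqref{flatcodazzi} gives $2\,dF(u')-dF'(u)=2\omega(u',u)F$. This says $2\Theta'F-\Theta F'=2F(A'F-AF')$, or equivalently
\begin{equation}\label{poly}
(2\vartheta'q-\vartheta q')p_0-\vartheta qp_0'=2q(\alpha'q-\alpha q').
\end{equation}
It implies
\begin{equation}\label{square}
\Big(\frac{\vartheta^2}{p_0q}\Big)'=\frac{2\vartheta(\alpha'q-\alpha q')}{p_0^2q}.
\end{equation}
As $p_0q$ is not a square, $\vartheta=0$ holds if and only if $\alpha\in\C q$.

Suppose that $\vartheta=0$. Then $a\equiv\kappa_ie_i$ modulo $b$, with $i$ outside the support and $\kappa_i\neq0$. The restriction of $\nabla S$ to $H_0$ is totally symmetric, and its cubic form is singular along the rational normal curve $u(z)$. So it vanishes on all secant lines, and it is zero because $\dim H_0\leq4$. By Lemma \ref{zeros}(i) the other $e_j$ outside the support do not contribute to $\nabla S$. This contradicts Lemma \ref{decouple}. Hence $\vartheta\neq0$ and $\alpha\notin\C q$.

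Now consider any polynomial solution of \eqref{poly} with $\vartheta\neq0$ and $\deg\alpha\leq N-2$. At a zero of $q$ of order $k$, the right-hand side has order at least $2k-1$. So the order of $\vartheta$ is either $k/2$ or at least $k$. Thus $\vartheta^2/q$ is a polynomial. Comparing degrees in \eqref{poly} gives $2\deg\vartheta=l+N$ or $\deg\vartheta\leq l-2$. The second option is impossible, as $2\deg\vartheta\geq l$ and $l\leq3$. So all nonzero $\vartheta$ have the same degree. Since \eqref{poly} is linear in $(\vartheta,\alpha)$, the pair is unique up to a scalar and multiples of $(0,q)$. This proves the last assertion.

We have $l\equiv N$ modulo $2$. The degree of $\alpha'q-\alpha q'$ is at most $l+N-3$, and at most $l+N-4$ if $l=N-2$. So the right-hand side of \eqref{square} is $O(z^{-5})$. If we scale the pair so that $\vartheta^2/q$ is monic, then $\vartheta^2/q-p_0$ is a nonzero polynomial of degree at most $N-4$. Hence $N\geq4$.

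Let $N=4$, so that $\vartheta^2/q-p_0$ is a nonzero constant. If $q$ is a square, then $p_0$ is the product of two quadratic polynomials which differ by a constant, and its zeros are balanced. Otherwise, after an affine change of $z$, we may take $q=z^2-1$ and $\vartheta=(z-z_1)q$. By \eqref{square}, $\alpha'q-\alpha q'$ is then a nonzero multiple of $2q+(z-z_1)q'=4z^2-2z_1z-2$. This is impossible, because the coefficients of $z^2$ and $1$ in $\alpha'q-\alpha q'$ are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ffinite}]
Let $\cF_i\subset\cF$ be the algebraic subset defined by $b_i=\kappa_iF(\lambda_i)=0$, and put $\cF_I=\bigcap_{i\in I}\cF_i$. By Lemma \ref{zeros}(i), if the image of a solution meets $\cF_I$, then it lies in $\cF_I$. We claim that the sets $\cF_i$ are pairwise disjoint, and that $\cF_i$ is empty unless the $\lambda_j$ with $j\neq i$ are balanced.

Let $I\neq\emptyset$ be maximal with $\cF_I\neq\emptyset$, and let $j$ be the largest index outside $I$. Suppose that $b_j=0$ at a point of $\cF_I$. By maximality and Lemma \ref{zeros}(ii), the support at this point consists of two indices $k,l$, and $F'(\lambda_j)=0$. As $b_k^2+b_l^2=0$, this means $2\lambda_j=\lambda_k+\lambda_l$, which contradicts the choice of $j$. So $b_j$ has no zero on the projective set $\cF_I$. Hence $[b]$ takes finitely many values on it, and $[b]$ is constant on any solution with image in $\cF_I$.

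We check the remaining hypothesis of Lemma \ref{constant} for such a solution. Let $i$ be outside the support with $\kappa_i\not\equiv0$. If $N=2$, then $F$ has no zero, so $\lambda_i$ is the unique zero of $F'$. If $N=3$, maximality and Lemma \ref{zeros}(ii) give $F(\lambda_i)=0$, and $F$ has at most one zero. If $N=4$, there is only one index outside the support. So the lemma applies, and the claim follows.

At a point of $\cF$ with $N=2$ we have $F'(\lambda_i)\neq0$ for at least two indices outside the support. The point would then lie in two of the $\cF_i$. Hence $N\geq3$ everywhere on $\cF$. By Lemma \ref{zeros}, if $b_i$ has a zero on $\cF$, then $\cF_i\neq\emptyset$. This cannot happen for both $i=4$ and $i=5$, since it would give $\lambda_1+\lambda_5=\lambda_2+\lambda_3=\lambda_1+\lambda_4$. Therefore $[b]$ takes only finitely many values on $\cF$, and it is constant on every flat solution.

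If $N=3$, then by applying Lemma \ref{zeros} to the two indices outside the support in turn, we would reach a point lying in two of the $\cF_i$. So $N\geq4$, and Lemma \ref{constant} applies to every flat solution. If $N=5$, it shows that $[b]$ determines $[\omega]$. If $N=4$ and $b_i=0$, it confines $[\omega]$ to a projective line with the point $[e_i\wedge b]$ removed. A projective algebraic set contained in an affine line is finite.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It suffices to prove that $M$ is homogeneous, for the list then follows from \cite{Ta73} and \cite{BT07}. If some principal curvature is multiple, we apply Proposition \ref{nonzero} or Proposition \ref{zero}. Otherwise $g=2n-1\leq6$, so $n=3$ and $g=5$. By Lemma \ref{Gconst} we may assume that the frame components of $b=U$ are not all constant.

We first show that $\cX$ is a curve. Consider the map $\cX\to\C P^5\times\C P^9$ given by $([1:b],[\phi])$. By \eqref{relations}, $[\phi]$ determines $\phi$ up to sign. So the fibers are bounded by Lemma \ref{bound}, and hence finite. The closure of the image is thus an irreducible projective variety of dimension $\dim\cX$. As $b$ is not constant, it meets the hyperplane at infinity of the first factor, and the intersection has dimension $\dim\cX-1$.

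Each point of this intersection is the limit of the images of a sequence in $\cX$ with $\beta\to\infty$. By \eqref{relations} also $\psi\to\infty$. We rescale and pass to a convergent subsequence. By \eqref{scale} and Lemma \ref{bound}, the limit is the jet of a solution with $\varepsilon_0\neq0$ and $\varepsilon_1=\dots=\varepsilon_4=0$. By \eqref{relations} it satisfies $\ip bb=0$, $\phi b=0$ and $b\wedge\phi=0$. Absorbing $\varepsilon_0$ into $\phi$, we obtain a flat solution. So the intersection is contained in $\cF$, and Proposition \ref{Ffinite} gives $\dim\cX=1$.

Hence, on an open subset of $M$, the level sets of the jet are submanifolds of dimension four. By Lemma \ref{finite}, two points of a level set are related by a local isometry of $M$ which preserves the frame, $U$ and $\phi$. By the uniqueness part of the fundamental theorem for hypersurfaces, this isometry is induced by the holomorphic isometry of $\bar M$ which matches the frames $(e_1,\dots,e_5,\xi)$ at the two points.

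Let $\g h$ be the Lie algebra of the Killing fields of $\bar M$ which are tangent to $M$. A nonzero element of $\g h$ has no zero on $M$, because the principal curvatures are simple. So $\g h$ is a four-dimensional subalgebra of $\g{su}(4)$ or $\g{su}(1,3)$, and its local orbits in $M$ are the level sets. We will show that at each point of the open subset some nonzero principal curvature is not active. One of them is then inactive on a smaller open set, and Proposition \ref{nonzero} finishes the proof.

In most cases we use the following criterion. Suppose that $\sigma$ is an involutive isometry of $\bar M$ which normalizes $\g h$, and that its fixed point set has a component which meets every orbit of the group generated by $\g h$. Suppose that this component and the fixed subalgebra $\g h^\sigma$ have real dimensions $4$ and $2$ if $\sigma$ is holomorphic, and $3$ and $1$ if $\sigma$ is antiholomorphic. After moving $M$ by the group, a given point $x\in M$ lies in this component. For reasons of dimension, $\sigma_*$ fixes the normal space of the orbit at $x$ pointwise. So $\sigma$ preserves all nearby local orbits, it preserves $M$, and $\sigma_*\xi=\xi$. Thus $U$ and all $e_i$ are eigenvectors of $\sigma_*$. The eigenspace of $\sigma_*$ in $T_xM$ which does not contain $U$ has dimension two. Hence two principal curvatures are not active at $x$, and one of them is nonzero.

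\medskip
\emph{Case 1: $\g h$ is not solvable.} Then $\g h=\g s\oplus\R$ with $\g s$ simple of dimension three. The representation of $\g s$ on $\C^4$ is reducible, with irreducible summands of dimensions $2+1+1$, $3+1$ or $2+2$.

In the first case $\g s=\g{su}(L)$ for a nondegenerate complex plane $L$. Since $\g u(L)$ has the same orbits in $\bar M$, it is contained in $\g h$. It has nontrivial isotropy, so this case does not occur.

In the second case $\g s$ is $\g{so}(3)$ or $\g{so}(1,2)$, acting on $(\R^3\otimes\C)\oplus\C$. We take for $\sigma$ the reflection of $\R^3$ along a spacelike vector. Every orbit meets the fixed complex hyperplane, because the real and imaginary parts of a vector can be moved into the fixed plane.

In the third case $c=1$, the algebra $\g s=\g{su}(2)$ acts diagonally on $\C^2\oplus\C^2$, and the center of $\g h$ acts by opposite scalars on the two summands. Every orbit contains a real point, and we take for $\sigma$ the complex conjugation.

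\medskip
\emph{Case 2: $\g h$ is solvable.} Solvable subalgebras of $\g{su}(4)$ and $\g u(3)$ have dimension at most three. So $c=-1$, and by Lie's theorem $\g h$ fixes a point at infinity. Thus $\g h\subset\g u(2)\oplus\g a\oplus\g n$ with $\g n=\g v\oplus\g z$ and $\g v=\C^2$. Let $k=\dim(\g h\cap\g n)$, and let $\g w$ be the projection of $\g h\cap\g n$ to $\g v$. The projection of $\g h$ to $\g u(2)\oplus\g a$ is abelian of dimension $4-k$. If $\g w$ is not totally real, then $\g z\subset\g h$.

Suppose that $k\geq3$. Then $\g h$ contains the ideal $\g w\oplus\g z$ of $\g a\oplus\g n$, and $\dim\g w\geq2$. Identify $\C H^3$ with $AN$. For suitable unit vectors $B\in\g a$ and $Z=JB\in\g z$, and for $W,W'\in\g v$, the left-invariant fields satisfy (see \cite{BTV95})
\[
\bar\nabla_BB=0,\quad\bar\nabla_WB=-W,\quad\bar\nabla_ZB=-2Z,\quad\bar\nabla_WW'=\ip W{W'}B+\ip{JW}{W'}Z.
\]
We have $\xi=\lambda B+v$ with $v\in\g v$ orthogonal to $\g w$, and $\lambda$ and $v$ are constant in the directions of $\g w$. Choose $0\neq W\in\g w$ orthogonal to $Jv$. Then $W\perp U$ and $SW=\lambda W$, so $\lambda$ is constant. If $\lambda=0$, the formulae also give $SB=0$, although $0$ is simple. So $\lambda$ is a nonzero principal curvature which is not active.

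Suppose that $k\leq2$. If $\g h$ had no $\g a$-component, it would project onto a maximal abelian subalgebra of $\g u(2)$, and $k=2$. Then $\g w$ would be complex, which is incompatible with $k=2$. So, after conjugation by an element of $N$, the algebra $\g h$ contains an element $B+B'$ with $B'\in\g u(2)$. The real parts of the eigenvalues of $\ad(B+B')$ separate $\g u(2)\oplus\g a$, $\g v$ and $\g z$. Hence $\g h$ is the sum of its intersections with these three spaces, and $\g t=\g h\cap\g u(2)$ is abelian of dimension $3-k$. Both $\g t$ and $B'$ preserve the totally real space $\g w$, and they commute. It follows that $B'\in\g t$ and that, up to conjugation, $\g h$ is one of
\[
\g u(1)\oplus\g u(1)\oplus\g a\oplus\g z,\qquad\g u(1)\oplus\g a\oplus\R(i,0)\oplus\g z,\qquad\g{so}(2)\oplus\g a\oplus\R^2.
\]
In the second algebra $\g u(1)$ acts on the second coordinate of $\g v$. For the first two algebras the criterion holds with the isometric automorphism of $AN$ which conjugates $\g v$ and is $-1$ on $\g z$. For the third one it holds with the automorphism induced by $\operatorname{diag}(1,-1)\in U(2)$.

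This completes the proof of Theorem \ref{main}.

\end{document}
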